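\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fp}{\mathfrak p}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\begin{document}

\title[Differences of perfect powers and prime powers]
{Bounding the exponent in differences of perfect powers and prime powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cazorla Garc\'ia has found all coprime solutions of $C_1x^2+q^\alpha=y^n$ with
$C_1\le 20$ squarefree and $q<25$ prime. We simplify the two stages of his proof
that reduce the problem to finitely many exponents. For odd $y$, we solve the
equation by hand for each prime exponent $n\ge5$ not dividing a certain class
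number. For even $y$, we bound $n$ without quoting any estimate for linear forms
in logarithms, and without modular forms or a computer. Our bounds are over a
hundred times smaller than those he obtains from linear forms. The simplification
is partial: the remaining exponents still depend on his machine computations.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Historical background}
Let $C_1$ be a positive squarefree integer and let $q$ be a prime. We study
\begin{equation}\label{eq:main}
C_1x^2+q^\alpha=y^n,\qquad \gcd(C_1x,q,y)=1,\qquad x,y,\alpha>0,\qquad n\ge3 .
\end{equation}
The difficulty of such equations depends on the parity of $y$. For odd $y$, the
primitive divisor theorem of Bilu, Hanrot and Voutier \cite{BHV} restricts the
exponent severely, and Patel \cite{Patel} turned this into an algorithm for
$C_1x^2+C_2=y^n$. For even $y$, the single equation $x^2+7=y^n$ remained open
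until Bugeaud, Mignotte and Siksek \cite{BMS} bounded $n$ by linear forms in three
logarithms and removed the smaller exponents by a modular sieve. Bennett and
Siksek \cite{BS} later settled \eqref{eq:main} for $C_1=1$ and $q<100$. Cazorla
Garc\'ia then proved the following.

\begin{theorem}[{\cite[Theorem 1]{CG}}]\label{thm:CG}
If $C_1\le20$ and $q<25$, every solution of \eqref{eq:main} arises from the
solutions with $n$ prime or $n=4$ listed in \cite[Tables 1 and 2]{CG}.
\end{theorem}

\subsection{The main results}
The three terms of \eqref{eq:main} are pairwise coprime. Throughout, we write
\[
q^\alpha=q_0q^{2k}\ \text{ with } q_0\in\{1,q\},\qquad c=C_1q_0,\qquad
K=\Q(\sqrt{-c})\subset\C .
\]
We let $\cO$ be the ring of integers of $K$ and $h$ its class number, and we put
$h'=h/\gcd(h,2)$. In the next two theorems there is no bound on $C_1$.

\begin{theorem}\label{thm:odd}
Let $q<25$. The solutions of \eqref{eq:main} in which $y$ is odd and $n\ge5$ is a
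prime not dividing $h$ are
\[
(C_1,q,x,y,\alpha,n)=(1,19,22434,55,1,5),\ (2,19,1429,21,1,5),\ (6,11,19,7,4,5).
\]
\end{theorem}

\begin{theorem}\label{thm:even}
Let $q<25$. Every solution of \eqref{eq:main} with $y$ even has
$n<3\cdot10^5\,h'$.
\end{theorem}

The proofs of these two theorems use nothing from \cite{CG}. Beyond textbook
material they need only the classical results on primitive divisors, and their
numerical steps can be checked on a pocket calculator.

\emph{We do not obtain an independent proof of the whole of
Theorem~\ref{thm:CG}.} Theorems \ref{thm:odd} and \ref{thm:even} leave finitely
many exponents, including $3$ and $4$. For those we have found no substitute for
the computations of \cite{CG}, and we have not repeated them.
Section~\ref{sec:concl} lists exactly what is still needed.

\subsection{Comparison with the existing literature}
In \cite[Section 3]{CG}, the cases of Theorem~\ref{thm:odd} with $C_1\le 20$
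require a family of Thue equations and $54$ Thue--Mahler equations. We keep the
reduction to Lehmer numbers used in \cite{Patel,CHS,CG}, and the known link
between the index $5$ and Fibonacci numbers \cite{BHV}. We then finish with signs,
congruences and quadratic reciprocity.

In \cite[Section 8]{CG}, the exponent is bounded by combining a modular lower
bound for $y$, Cremona's tables, the $q$-adic estimate of Bugeaud and Laurent
\cite{BL}, Matveev's theorem, and three runs of the program of Mignotte and
Voutier \cite{MV} for each of $17$ pairs $(C_1,q)$. Theorem~\ref{thm:even}
replaces all of this by one argument with one choice of parameters.

That argument is an instance of Laurent's method of interpolation determinants
\cite{Laurent}, and its ingredients have precedents. Lemma~\ref{lem:zero} follows
the zero lemma of Laurent, Mignotte and Nesterenko \cite{LMN}. Our $q$-adic
determinant is modelled on \cite{BL}, and the one in two variables on
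\cite[Section 7.4]{Wald} and \cite{MV}. Lombardo \cite{Lombardo} used Chebyshev
expansions in determinants for two logarithms in order to solve $x^2-2=y^p$.
Counting points on a curve through its translates is a familiar device (see
\cite{SSZ}), and the Cauchy--Schwarz form used in Lemma~\ref{lem:curve} also
appears in \cite{Cubic}. Our contribution is to fit these tools to
\eqref{eq:main}. In particular, the degenerate case of the form in three
logarithms, which \cite{MV} passes to a separate theorem, is treated with the same
points and parameters as the general case.

\subsection{Structure of the paper}
Section~\ref{sec:odd} proves Theorem~\ref{thm:odd}. Section~\ref{sec:even}
attaches an element of $K$ close to $1$ to each solution with $y$ even, and deals
with powers of $2$. Section~\ref{sec:lfl} completes the proof of
Theorem~\ref{thm:even}. Section~\ref{sec:concl} returns to Theorem~\ref{thm:CG}.

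\section{The case where $y$ is odd}\label{sec:odd}

Complex conjugate algebraic integers $\mu,\bar\mu$ form a \emph{Lehmer pair} if
$(\mu+\bar\mu)^2$ and $\mu\bar\mu$ are coprime non-zero rational integers and
$\mu/\bar\mu$ is not a root of unity. The associated Lehmer numbers are the
integers
\[
\lambda_m=\frac{\mu^m-\bar\mu^m}{\mu-\bar\mu}\quad(m\text{ odd}),\qquad
\lambda_m=\frac{\mu^m-\bar\mu^m}{\mu^2-\bar\mu^2}\quad(m\text{ even}).
\]
A prime $\ell\mid\lambda_m$ is a \emph{primitive divisor} if it does not divide
$(\mu^2-\bar\mu^2)^2\lambda_1\cdots\lambda_{m-1}$. For $m\ge3$, this means that
$\ell\nmid\mu\bar\mu$ and that $\mu/\bar\mu$ has order $m$ modulo the primes above
$\ell$. It implies that $\ell\equiv\pm1\pmod m$.

\begin{theorem}[{\cite[Theorem 1.4]{BHV}, \cite[Theorem 1]{Voutier}}]\label{thm:BHV}
If $m>30$, then $\lambda_m$ has a primitive divisor. The same holds for every
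prime $m\ge7$, unless $\pm\big((\mu+\bar\mu)^2,(\mu-\bar\mu)^2\big)$ is one of
\[
(1,-7),\ (1,-19),\ (3,-5),\ (5,-7),\ (13,-3),\ (14,-22).
\]
\end{theorem}

The index $5$ will be handled by the next lemma.

\begin{lemma}\label{lem:fib}
Let $r,s$ be positive integers with $r^2-5s^2=-4$. If no prime factor of $r$
exceeds $23$, then $(r,s)$ is $(1,1)$, $(4,2)$, $(11,5)$ or $(76,34)$.
\end{lemma}

\begin{proof}
In terms of Lucas and Fibonacci numbers, $(r,s)=(L_m,F_m)$ with $m$ odd. By
Carmichael's theorem \cite{Car}, if $2m>12$ then $F_{2m}=F_mL_m$ has a prime
factor dividing no earlier Fibonacci number. This prime divides $L_m$ and is
$\pm1$ modulo $2m$. Hence $m\le11$, and $r\in\{1,4,11,29,76,199\}$.
\end{proof}

\begin{lemma}\label{lem:lehmer}
Take a solution of \eqref{eq:main} with $y$ odd and $n=p\ge5$ a prime not dividing
$h$. There are integers $a\mid x$ and $b\mid q^k$ such that
$\mu=a\sqrt{C_1}+b\sqrt{-q_0}$ and $\bar\mu$ form a Lehmer pair with
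$\mu\bar\mu=y$ and $\lambda_p=q^k/b$.
\end{lemma}

\begin{proof}
The element $\xi=C_1x+q^k\sqrt{-c}$ has norm $C_1y^p$, and its trace is prime to
$y$. Therefore $(\xi)=\fc\fb^p$, where $\fc^2=(C_1)$ and $\fb$ is an ideal of norm
$y$ prime to $\bar\fb$. Now $(\fc\fb)^p$ is generated by $C_1^{(p-1)/2}\xi$. Since
$p\nmid h$ and every unit is a $p$-th power, $\fc\fb=(\nu)$ with
$\nu^p=C_1^{(p-1)/2}\xi$.

We claim that $\nu\in\Z[\sqrt{-c}]$. This needs proof only if $c\equiv3\pmod4$,
when $\Z[\sqrt{-c}]=\Z+2\cO$. In that case $\nu^p$ lies in $\Z+2\cO$ and has odd
norm, so $\nu^p\equiv1\pmod2$. The group $(\cO/2\cO)^*$ has order $1$ or $3$, so
$\nu\equiv1\pmod2$, and the claim follows.

As $\nu$ has norm $C_1y$ and $C_1$ is squarefree, $\nu=C_1a+b\sqrt{-c}$ with
$a,b\in\Z$. Then $\mu=\nu/\sqrt{C_1}$ satisfies
$\mu^p=x\sqrt{C_1}+q^k\sqrt{-q_0}$. Expanding gives $a\mid x$, $b\mid q^k$ and
$\lambda_p=q^k/b$. Finally, $(\mu+\bar\mu)^2=4C_1a^2$ is prime to $y$, and
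$\mu/\bar\mu$ generates $\fb/\bar\fb\ne\cO$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:odd}]
With the notation of Lemma~\ref{lem:lehmer}, put $A=C_1a^2$ and $B=q_0b^2$. Then
$A+B=y$ is odd, $q\nmid A$, and $B$ and $|\lambda_p|$ are powers of $q$. We also
have
\[
(\mu^2-\bar\mu^2)^2=-16AB,\qquad
\lambda_5=5A^2-10AB+B^2=5(A-B)^2-4B^2\equiv1\pmod4 .
\]

\emph{Suppose that $B>1$.} Then $q\mid B$, so $\lambda_p$ has no primitive
divisor. As $4\mid(\mu+\bar\mu)^2$, Theorem~\ref{thm:BHV} gives $p=5$. If $q=5$,
then $\lambda_5\equiv5A^2\pmod{25}$, so $\lambda_5=5$. This leads to
$(A-B)^2=1+20(B/5)^2\equiv5\pmod8$, which is impossible. Hence $q\neq5$, so
$q\nmid\lambda_5$ and $\lambda_5=1$. It follows that $B=q^\alpha$ and
$(4B)^2-5(2A-2B)^2=-4$. By Lemma~\ref{lem:fib}, $B=19$ and $A\in\{36,2\}$. These
are the first two solutions.

\emph{Suppose that $B=1$.} Then $A$ is even, $\alpha=2k$, and $\lambda_p=\pm q^k$
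with $k\ge1$. Since $q\nmid16ABy$ and $p$ is prime, $q$ is a primitive divisor.
Thus $q\equiv\pm1\pmod p$, and $(p,q)$ is $(5,11)$, $(5,19)$, $(7,13)$ or
$(11,23)$.

If $p=5$, then $q^k=5(A-1)^2-4\equiv1\pmod8$, so $k$ is even.
Lemma~\ref{lem:fib} gives $q^{k/2}=11$ and $A=6$, which is the third solution.

If $p=7$, then $\lambda_7=7A^3-35A^2+21A-1$. Its values at $A=2,4$ are $-43,-29$,
so $A\ge6$ and $\lambda_7=13^k$. Reducing modulo $7$ shows that $k$ is odd, and
reducing modulo $8$ then gives $A\equiv2\pmod 8$. Moreover
\[
\lambda_7\equiv7(A-5)(A-6)(A-7)\pmod{13},
\]
so $A\equiv5,6$ or $7\pmod{13}$. From $\lambda_7\equiv-8\pmod{A-1}$ we obtain the
equality of Jacobi symbols $\big(\frac{A-1}{13}\big)=\big(\frac{13}{A-1}\big)=1$.
Hence $A\equiv5\pmod{13}$. But $27\lambda_7\equiv64\pmod{3A-1}$ and
$3A-1\equiv1\pmod4$, so we reach the contradiction
\[
1=\Big(\frac{39}{3A-1}\Big)=\Big(\frac{3A-1}{3}\Big)\Big(\frac{3A-1}{13}\Big)=-1 .
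\]

If $p=11$, then
\[
\lambda_{11}=11A^5-165A^4+462A^3-330A^2+55A-1\equiv-1\pmod{11},
\]
so $\lambda_{11}=-23^k$. This polynomial is positive for $A\ge12$. At
$A=2,4,6,8,10$ it takes the values $197$, $-6469$, $-40063$, $-99529$, $-120451$,
none of which has the required form.
\end{proof}

\section{The case where $y$ is even: an element close to $1$}\label{sec:even}

In this section and the next, we fix a solution of \eqref{eq:main} with $y$ even
and $q<25$. Then $C_1xq$ is odd and $c\equiv7\pmod8$, so the units of $\cO$ are
$\pm1$. Put
\[
\xi=\frac{C_1x+q^k\sqrt{-c}}2\in\cO,\qquad u=\xi/\bar\xi .
\]
The norm of $\xi$ is $C_1y^n/4$ and its trace is prime to $y$. Hence every prime
factor of $y$ splits in $K$, and exactly one of the two primes above it divides
$\xi$. The prime factors of $C_1$ ramify. Consequently
\begin{equation}\label{eq:ideal}
(u)=(\fb/\bar\fb)^n(\fp/\bar\fp)^{-2},
\end{equation}
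where $\fb$ has norm $y$ and is prime to $\bar\fb$, and $\fp\mid\fb$ has norm $2$.
For any ideal $\mathfrak a$, the class of $\mathfrak a/\bar{\mathfrak a}$ is a
square, so its order divides $h'$.

Let $|\cdot|_q$ be any absolute value on $K$ with $|q|_q=1/q$. If $z\bar z=1$ and
$|z|_q=1$, then $|\bar z-1|_q=|z-1|_q$, so $|z-1|_q$ does not depend on this
choice. A direct calculation gives
\begin{equation}\label{eq:norm}
(u-1)(\bar u-1)=4q^\alpha/y^n .
\end{equation}
Thus $|u-1|=2q^{\alpha/2}y^{-n/2}$ and $|u-1|_q=q^{-\alpha/2}$. The unknown
$\alpha$ cancels from the product:
\begin{equation}\label{eq:product}
|u-1|\cdot|u-1|_q=2y^{-n/2}.
\end{equation}

If $y$ is a power of $2$, primitive divisors still apply, as in the work of
Bugeaud and Shorey \cite{BSh}.

\begin{lemma}\label{lem:two}
If $y$ is a power of $2$, then $n\le30h'+2$.
\end{lemma}

\begin{proof}
Write $y=2^m$, so that $(u)=(\fp/\bar\fp)^{mn-2}$. Let $f\le h'$ be the order of
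the class of $\fp/\bar\fp$, and let $\omega$ generate $(\fp/\bar\fp)^f$. Then
$u=\pm\omega^j$ with $j=(mn-2)/f$. Write $\omega+\bar\omega+2=A/Q$ in lowest
terms, with $A,Q>0$. The roots of $Z^2-\sqrt A\,Z+Q$ form a Lehmer pair with
quotient $\omega^{\pm1}$.

Suppose that $j>30$. Take a primitive divisor $\ell$ of $\lambda_j$ if
$u=\omega^j$, and of $\lambda_{2j}$ if $u=-\omega^j$. Then $u\equiv1$ modulo the
primes above $\ell$, so $\ell\mid2q$ by \eqref{eq:norm}. This contradicts
$\ell\ge j-1\ge30$. Hence $mn-2\le30h'$.
\end{proof}

\section{Linear forms in logarithms}\label{sec:lfl}

We now suppose that $y$ has an odd prime factor and that
\[
P:=n/h'\ge3\cdot10^5 .
\]
Put $t=\lceil h'\log y\rceil\ge2$. We shall contradict \eqref{eq:product} by
proving the following.

\begin{proposition}\label{prop:lower}
Under these assumptions,
\begin{enumerate}[(a)]
\item $|u-1|_q\ge\exp(-0.05Pt)$;
\item $|u-1|\ge\exp(-0.32Pt)$.
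\end{enumerate}
\end{proposition}

\subsection{Three lemmas on determinants}
Let $\gamma$ generate $(\fb/\bar\fb)^{h'}$, and note that $|\gamma|=|u|=1$. Our
matrices will be built from the numbers $\gamma^Xu^{-s}$ with $X,s\in\Z$. The
three lemmas below control their denominators, their rank and their determinants.

\begin{lemma}\label{lem:denom}
If $(X,s)\ne(0,0)$, then $\gamma^Xu^{-s}$ is not a root of unity. Given $R,S\ge0$,
there is a positive integer $M$ with $\log M\le Rt+S\log4$ such that
$M^{|l|}(\gamma^Xu^{-s})^l\in\cO$ whenever $l\in\Z$, $|X-Ps|\le R$ and $|s|\le S$.
\end{lemma}

\begin{proof}
By \eqref{eq:ideal}, $\gamma^Xu^{-s}$ generates
$(\fb/\bar\fb)^{h'(X-Ps)}(\fp/\bar\fp)^{2s}$. If this ideal is trivial, an odd
prime factor of $y$ shows that $X=Ps$, and then $s=0$. For the second assertion,
take $M=y^{\lfloor h'R\rfloor}4^{\lfloor S\rfloor}$.
\end{proof}

\begin{lemma}\label{lem:zero}
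Let $\Gamma$ be an abelian group with homomorphisms $\psi:\Gamma\to\C^r$ and
$w:\Gamma\to\C^*$, and let $\tau\in\Gamma$ be such that $w(\tau)$ is not a root of
unity. Let $J,D\ge1$ and $\Omega\subset\Gamma$, and assume that no non-zero
polynomial of degree at most $(2J+1)D$ vanishes on $\psi(\Omega)$. If
$Q_{-J},\dots,Q_J$ are polynomials of degree at most $D$ with
\[
\sum_{|l|\le J}Q_l(\psi(\sigma))\,w(\sigma)^l=0\quad\text{for all }
\sigma\in\Omega':=\Omega+\{j\tau:|j|\le J\},
\]
then every $Q_l$ is zero.
\end{lemma}

\begin{proof}
Otherwise, let $l_1,\dots,l_m$ be the indices with $Q_l\neq0$, and consider
\[
F(z)=\det\Big(Q_{l_i}\big(z+j\psi(\tau)\big)\,w(\tau)^{jl_i}\Big)_{1\le i\le m,\ -J\le j<m-J}.
\]
This polynomial has degree at most $(2J+1)D$. Its leading form is the product of
the leading forms of the $Q_{l_i}$ and a non-zero Vandermonde determinant, so
$F\ne0$. For $\sigma\in\Omega$, the hypothesis at the points $\sigma+j\tau$ gives a
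linear relation, with coefficients $w(\sigma)^{l_i}$, in the matrix at
$z=\psi(\sigma)$. So $F$ vanishes on $\psi(\Omega)$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:size}
Let $\Delta$ be the determinant of an $N\times N$ matrix over $\C$ or over a
$q$-adic field, with columns divided into blocks of sizes $N_b\le m_0$. Let $E>1$.
Suppose that each column can be written as $\sum_{m=0}^{m_0}c_m\mathbf e_m$, where
\begin{enumerate}[(i)]
\item the entries of each vector $\mathbf e_m$ have absolute value at most $1$;
\item $\mathbf e_0,\dots,\mathbf e_{m_0-1}$ depend only on the block;
\item for the $i$-th column, $|c_m|\le A_iE^{-m}$.
\end{enumerate}
Then
\[
|\Delta|\le\kappa^NA_1\cdots A_N\,E^{-\sum_b\binom{N_b}2},
\]
where $\kappa=(m_0+1)\sqrt N$ over $\C$, and $\kappa=1$ over a $q$-adic field.
\end{lemma}

\begin{proof}
Expand $\Delta$ into $(m_0+1)^N$ terms by choosing an index $m$ in each column. A
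term vanishes if two columns of one block have the same index $m<m_0$. In a
non-zero term, the indices chosen in block $b$ therefore add up to at least
$0+1+\dots+(N_b-1)$. Now apply Hadamard's inequality or the ultrametric
inequality.
\end{proof}

Below, a \emph{mean} is always taken over the columns of a matrix. We shall
repeatedly use the inequality
\begin{equation}\label{eq:fact}
z^a/a!\le(z/\rho)^ae^{\rho}\qquad(z\ge0,\ \rho>0).
\end{equation}

\subsection{The $q$-adic estimate}

\begin{lemma}\label{lem:g}
There is $\gamma_1=\pm\gamma^g$ with $1\le g\le23$ and $|\gamma_1-1|_q\le1/7$.
\end{lemma}

\begin{proof}
As $\gamma$ is a unit at $q$ of norm $1$, we have $|\pm\gamma-1|_q\le q^{-1/2}$ if
$q$ ramifies in $K$, and $|\pm\gamma^{(q\pm1)/2}-1|_q\le q^{-1}$ otherwise, for
suitable signs. Each further $q$-th power divides these bounds by $q$. In the
ramified case, take $g=q$ if $q\ge5$ and $g=9$ if $q=3$. Otherwise, take
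$g=(q\pm1)/2$ if $q\ge7$ and $g=q(q\pm1)/2$ if $q\le5$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}(a)]
Put
\[
J=\lceil\tfrac12\log P\rceil\ge7,\qquad L=2J+1,\qquad D=30Lt\ge900,\qquad N=L(D+1).
\]
Then $N\log7\le58.6(\log P+3)^2t\le0.05Pt$. It is enough to check the last
inequality at $P=3\cdot10^5$, where $58.6(\log P+3)^2<14300$. So we may assume, for
a contradiction, that $|u-1|_q\le7^{-N}$.

On $\Gamma=\Z^2$, let $\psi(X,s)=X$ and $w(X,s)=\gamma_1^Xu^{-s}$. Take
$\tau=(1,0)$ and
\[
\Omega=\{(X,s):-D/2\le s<D/2,\ \ -J-1\le X-Ps/g<J+1\}.
\]
This set has $(L+1)D$ elements. Their first coordinates are distinct, because
$L+1\le P/23$. By Lemma~\ref{lem:zero}, the $N$ functions
\[
\binom Xa w^l\qquad(0\le a\le D,\ |l|\le J)
\]
are linearly independent on $\Omega'$. Their values at some $N$ points of
$\Omega'$ thus form the columns of a non-zero determinant $\Delta$.

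On $\Omega'$ we have $|gX-Ps|\le23L$ and $|s|\le D/2$. By Lemma~\ref{lem:denom},
$\delta=M^{\sum|l|}\Delta$ lies in $\cO$, where the sum is over the columns and
$\log M\le23Lt+D\log2<1.46D$. The mean of $|l|$ is $J(J+1)/L\le8J/15$, and the mean
of $a$ is $D/2$. Since $|X|+a\le(P+4)D/2$, inequality \eqref{eq:fact} gives
$|\binom Xa|\le(P+4)^ae^{D/2}$. Hadamard's inequality and $N\le D^2$ now yield
\begin{equation}\label{eq:upper}
\begin{split}
\frac{\log|\delta|}N&\le0.78JD+\frac D2\big(\log(P+4)+1\big)+\log D\\
&\le(1.78J+0.51)D\le1.86JD .
\end{split}
\end{equation}

On the other hand, for $\eta=\gamma_1^l$ the binomial series for $\eta^{X-a}$
converges $q$-adically, and it gives
\[
\binom Xa\eta^X=\sum_{m\ge a}\binom ma\eta^a(\eta-1)^{m-a}\binom Xm .
\]
The coefficient of $\binom Xm$ has absolute value at most $7^{a-m}$, and
$|u^{-ls}-1|_q\le7^{-N}$. We apply Lemma~\ref{lem:size} with a single block, $E=7$,
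$m_0=N$ and $A_i=7^a$. For $m<N$ the vector $\mathbf e_m$ has entries $\binom Xm$,
and the term $m=N$ absorbs the tail of the series and the error caused by
$u^{-ls}$. We find
\[
|\delta|_q\le7^{ND/2-N(N-1)/2}\le7^{-NJD}.
\]
This holds for every choice of $|\cdot|_q$, and hence also for $\bar\delta$. The
positive integer $\delta\bar\delta$ is therefore at least $7^{2NJD}$. As
$\log7>1.94$, this contradicts \eqref{eq:upper}.
\end{proof}

\subsection{The complex estimate}
After changing the sign of $\gamma$ if necessary, write $\gamma=e^{\pi i\theta}$
with $|\theta|<1/2$. Put
\[
E=\lceil15P^{1/4}\rceil\ge352,\qquad U=Et\ge704,\qquad D=9U .
\]
On $\Gamma=\Z^3$, with coordinates $(X,Y,s)$, define
\[
v=\theta X-Y,\qquad w=(-1)^Y\gamma^Xu^{-s}=e^{\pi iv}u^{-s}.
\]
For an integer $j\ge1$, let $\Sigma_j\subset\Z^3$ be given by
\[
-jE\le X-Ps<jE,\qquad-jU\le s<jU,\qquad-jt/2\le v<jt/2 .
\]
Choosing $s$, $X$ and $Y$ in turn shows that $\#\Sigma_j=4j^3U^2$. We also have
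$\Sigma_9+\Sigma_1\subset\Sigma_{10}$. Since $20E<P$, the coordinate $s$ of a point
of $\Sigma_{10}$ is the integer nearest to $X/P$. We may therefore regard
$\Sigma_{10}$ as a set of points $(X,Y)$ in the plane.

\begin{lemma}\label{lem:curve}
If a non-zero polynomial in $\C[X,Y]$ of degree at most $5D$ vanishes on
$\Sigma_9$, then some line contains more than $5D$ points of $\Sigma_9$.
\end{lemma}

\begin{proof}
Let $Z$ be an irreducible curve of degree $d\ge2$ containing $m$ points of
$\Sigma_9$. No non-zero translation preserves $Z$, since $Z$ contains no line. By
B\'ezout's theorem, the sets $(Z\cap\Sigma_9)+\sigma$ with $\sigma\in\Sigma_1$ meet
pairwise in at most $d^2$ points. There are $T=4U^2$ of these sets, and they lie in
$\Sigma_{10}$, which has $1000T$ points. The Cauchy--Schwarz inequality, applied to
the sum of their indicator functions, gives
\[
(Tm)^2\le1000T\,(Tm+T^2d^2),\quad\text{that is,}\quad m(m-1000)\le4000U^2d^2 .
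\]
As $U\ge704$, this forces $m<64Ud$. If every line contained at most $5D=45U$ points
of $\Sigma_9$, the same bound would hold for $d=1$. Summing over the irreducible
factors of the polynomial would then give
$2916U^2=\#\Sigma_9\le64U\cdot45U=2880U^2$, which is false.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}(b)]
We have $46E\log E\le0.32P$. Indeed, after replacing $E$ by $15P^{1/4}+1$ it is
enough to check this at $P=3\cdot10^5$, where the left side is below $95000$. So we
may assume, for a contradiction, that $|u-1|\le E^{-46U}$.

Put $m_0=5D+5$ and $X_0=10U(P+1)$. On $\Sigma_{10}$, and for $|l|\le2$, we have
\begin{equation}\label{eq:box}
|X|\le X_0,\qquad|v|\le5t,\qquad|u^{-ls}-1|\le20U|u-1|\le E^{-m_0}.
\end{equation}
In each of two cases, we shall construct a non-zero $N\times N$ determinant
$\Delta$, with $N\le(m_0+1)^2$ and with rows indexed by points of $\Sigma_{10}$.
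Each column will consist of integers multiplied by $w^l$, and the five values
$|l|\le2$ will occur equally often. The mean of $|l|$ is then $6/5$. A non-zero
element of $\cO$ has modulus at least $1$, so Lemma~\ref{lem:denom} gives
\begin{equation}\label{eq:liouville}
\frac{\log|\Delta|}N\ge-\frac65\cdot10U(1+\log4)\ge-28.64U .
\end{equation}

For an upper bound, suppose that column operations preserving $\Delta$ bring each
column to the form
\begin{equation}\label{eq:shape}
(X/X_0)^b\,f(z)\,u^{-ls}.
\end{equation}
Here $z\in[-1,1]$ depends only on the row, each exponent $b\ge0$ occurs in
$N_b\le m_0$ columns, and $f$ is an entire function depending only on the column.
Let $A$ bound $|f|$ on the region $|z|\le E$, $|\operatorname{Im}z|\le E/2$. Apply
Cauchy's inequality on $|\zeta|=E$ to the Laurent series of
$f((\zeta+\zeta^{-1})/2)$. This gives the Chebyshev expansion
\[
f(\cos\phi)=\sum_{m\ge0}c_m\cos m\phi,\qquad|c_m|\le2AE^{-m}.
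\]
By \eqref{eq:box}, dropping the terms with $m\ge m_0$ and the factor $u^{-ls}$
changes \eqref{eq:shape} by at most $4AE^{-m_0}$. So Lemma~\ref{lem:size} applies
with $A_i=4A$, the vector $\mathbf e_m$ having entries $(X/X_0)^b\cos m\phi$ for
$m<m_0$, where $z=\cos\phi$. Moreover
$\log(4\kappa)\le\log\big(4(45U+6)^2\big)\le0.04U$. Comparing with
\eqref{eq:liouville}, we obtain
\begin{equation}\label{eq:key}
\frac1N\sum_b\binom{N_b}2\log E\le\operatorname{mean}(\log A)+28.68U .
\end{equation}

\emph{Case 1: no line contains more than $5D$ points of $\Sigma_9$.} By
Lemma~\ref{lem:curve}, we may apply Lemma~\ref{lem:zero} with $\psi=(X,Y)$, $J=2$,
$\Omega=\Sigma_9$ and $\tau=(1,0,0)$. We have $j\tau\in\Sigma_1$ for $|j|\le2$, so
$\Omega'\subset\Sigma_{10}$. This gives a non-zero determinant with columns
\[
\binom Xb\binom Ya w^l\qquad(a,b\ge0,\ a+b\le D,\ |l|\le2).
\]
Order the pairs $(a,b)$ first by $a+b$ and then by $a$. Unitriangular column
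operations replace $\binom Xb\binom Ya$ by $X^b(-v)^a/(a!\,b!)$. The columns now
have the form \eqref{eq:shape}, with $z=v/(5t)$ and
\[
f(z)=\frac{X_0^b(-5tz)^a}{a!\,b!}e^{5\pi iltz},\qquad
A=\frac{X_0^b(5U)^a}{a!\,b!}e^{5\pi|l|U/2}.
\]
Both $a$ and $b$ have mean $D/3=3U$. Using \eqref{eq:fact} twice with $\rho=3U$, we
get
\[
\operatorname{mean}(\log A)\le3U\log\frac{50(P+1)}9+6U+3\pi U\le(3\log P+20.58)U .
\]
Here $N_b=5(D-b+1)$, so $N^{-1}\sum_b\binom{N_b}2=5D/3+2>15U$. Thus
\eqref{eq:key} gives $15\log E\le3\log P+49.26$. This is impossible, because
\[
15\log E\ge12\log(15P^{1/4})+3\log352>3\log P+50 .
\]

\emph{Case 2: some line meets $\Sigma_9$ in a set $\Omega$ of more than $5D$
points.} A vertical line contains at most $9t$ points of $\Sigma_9$, so our line is
not vertical. Hence $X$ is injective on $\Omega$, and $v$ is an affine function of
$X$ along the line.

Cut each of the three intervals defining $\Sigma_9$ into $36$ equal half-open
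parts, so that $\Sigma_9$ is divided into $36^3$ cells. Since $s$ and $v$ are
monotonic functions of $X$ on $\Omega$, this set meets at most $71\cdot36<5D$
cells. Two points of $\Omega$ therefore share a cell. Their difference $\tau$ has
non-zero first coordinate, is parallel to the line in the $(X,Y)$-plane, and
satisfies $j\tau\in\Sigma_1$ for $|j|\le2$.

By Lemma~\ref{lem:denom}, $w(\tau)$ is not a root of unity. Lemma~\ref{lem:zero},
with $\psi=X$ and $J=2$, now gives a non-zero determinant with columns
\[
\binom Xa w^l\qquad(0\le a\le D,\ |l|\le2),
\]
whose rows are points of $\Sigma_{10}$ on the line. Column operations replace
$\binom Xa$ by $X^a/a!$. Parametrise the segment between the two extreme rows by
$X=X'+X''z$ and $v=v'+v''z$, with $-1\le z\le1$. By \eqref{eq:box},
$|X'|+|X''|\le X_0$ and $|v''|\le5t$. The columns have the form \eqref{eq:shape},
with $b=0$ and
\[
f(z)=\frac{(X'+X''z)^a}{a!}e^{\pi il(v'+v''z)},\qquad
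A=\frac{(X_0E)^a}{a!}e^{5\pi|l|U/2}.
\]
The mean of $a$ is $4.5U$. By \eqref{eq:fact} with $\rho=4.5U$,
\[
\operatorname{mean}(\log A)\le4.5U\log\frac{20(P+1)E}9+4.5U+3\pi U
\le\big(4.5\log(PE)+17.52\big)U .
\]
There is a single block, of size $N=5D+5$, and $(N-1)/2>22.5U$. Thus
\eqref{eq:key} gives $18\log E\le4.5\log P+46.2$. This is impossible, because
$E\ge15P^{1/4}$ and $18\log15>48$.
\end{proof}

\subsection{Finishing the proof of Theorem \ref{thm:even}}

\begin{proof}[Proof of Theorem \ref{thm:even}]
Suppose that $n\ge3\cdot10^5h'$. By Lemma~\ref{lem:two}, $y$ has an odd prime
factor, so Proposition~\ref{prop:lower} applies. The number $h'\log y$ either
equals $\log6$ or is at least $\log10>9/4$. In both cases $t\le\frac43h'\log y$,
and so $n\log y\ge\frac34Pt$. Together with \eqref{eq:product}, this gives
\[
\exp(-0.37Pt)\le2y^{-n/2}\le2\exp(-0.375Pt).
\]
Hence $Pt\le200\log2$, a contradiction.
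\end{proof}

\section{Conclusions}\label{sec:concl}

For $C_1\le20$ and $q<25$, there are eleven values of $c$ with $c\equiv7\pmod8$:
\[
\begin{array}{c|ccccccccccc}
c&7&15&23&39&55&95&119&143&247&255&391\\ \hline
h&1&2&3&4&4&8&10&10&6&12&14\\
h'&1&1&3&2&2&4&5&5&3&6&7
\end{array}
\]
So Theorem~\ref{thm:even} gives $n<2.1\cdot10^6$ throughout this range.
Table~\ref{tab:bounds} compares our bounds with those of \cite{CG}, for the six
fields in which that paper uses linear forms in logarithms.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|}
\hline
$c$&Least bound in \cite{CG}, rounded down&Theorem \ref{thm:even}\\ \hline\hline
$7$&$7.08\cdot10^7$&$3\cdot10^5$\\
$15$&$3.47\cdot10^7$&$3\cdot10^5$\\
$23$&$1.51\cdot10^8$&$9\cdot10^5$\\
$39$&$1.24\cdot10^8$&$6\cdot10^5$\\
$55$&$8.33\cdot10^7$&$6\cdot10^5$\\
$143$&$3.49\cdot10^8$&$1.5\cdot10^6$\\ \hline
\end{tabular}
\caption{Upper bounds for the exponent when $y$ is even.}
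\label{tab:bounds}
\end{table}

Every $n\ge3$ is divisible by $4$ or by an odd prime. Theorems \ref{thm:odd} and
\ref{thm:even} therefore reduce Theorem~\ref{thm:CG} to the following three cases,
which are settled by computer in \cite{CG} and are not proved here.
\begin{enumerate}[(1)]
\item $n=3$ or $n=4$. This is done in \cite[Section 2]{CG} by finding $S$-integral
points on elliptic curves.
\item $y$ is odd and $n\ge5$ is a prime dividing $h$. There are ten such triples
$(C_1,q,n)$, treated by Thue--Mahler equations in \cite[Section 3]{CG}.
\item $y$ is even and $n$ is a prime with $5\le n<3\cdot10^5h'$. This is covered by
the Thue--Mahler equations and modular sieves of \cite[Sections 4--7]{CG}.
\end{enumerate}
Granting these three computations, Theorem~\ref{thm:CG} follows in full. Section 8
of \cite{CG} is then unnecessary, and so is all of its Section 3 except the ten
triples in (2). The sieve for large exponents, which took about $600$ hours there,
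is needed on less than one per cent of its original range.

\end{document}
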